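# Interval splitting with choice: a complete equidistribution criterion and exact discrepancy exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Ψ-process is almost surely equidistributed if and only if $\Psi(u)<1$ for all $u<1$. No regularity of Ψ is needed. This proves, and extends, a conjecture of Maillard and Paquette. We also find the exact discrepancy exponents in the main examples. Almost surely, the discrepancy of the max-$k$ process is $n^{-1/2+o(1)}$, and that of the min-$k$ process is $n^{-\gamma_k+o(1)}$, where $\gamma_k=(\sqrt{2+1/(k-1)}-\sqrt2)^2$.

## 1. Introduction

Let Ψ be a probability measure on $(0,1]$, and write $\Psi(u)$ for its distribution function. Start from a partition $\mathcal P_{n_0}$ of $(0,1]$ into $n_0$ half-open intervals.

Given $\mathcal P_n$, which has $n$ intervals, sort the intervals by increasing length and lay them end to end on a second copy of $(0,1]$. Each then occupies a *slot* of its own length. Let $I_n(u)$ be the interval whose slot contains $u$. Draw $U_n\sim\Psi$ and $V_n$ uniform on $(0,1)$, independently of each other and of the past $\mathcal F_n$. Cut $I_n(U_n)$ in the ratio $V_n:(1-V_n)$ to obtain $\mathcal P_{n+1}$. Ties in the sorting may be broken by any $\mathcal F_n$-measurable rule.

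This is the **Ψ-process** of [MP1]. The max-$k$ process keeps whichever of $k$ uniform points falls in the largest gap, and has $\Psi(u)=u^k$. The min-$k$ process has $\Psi(u)=1-(1-u)^k$. Kakutani's process has $\Psi=\delta_1$.

Let $N_n(J)$ be the number of right endpoints of intervals of $\mathcal P_n$ that lie in $J$. The discrepancy is
$$D_n=\sup_{J\subset(0,1]\text{ an interval}}\big|N_n(J)/n-|J|\big|,$$
and the process is *equidistributed* if $D_n\to0$.

### Previous results

Maillard and Paquette [MP1] proved that the empirical distribution of rescaled lengths converges when Ψ is continuous and
$$1-\Psi(u)\ge c(1-u)^{\kappa}\quad\text{for some }c>0,\ \kappa\ge1.\tag{D}$$
They conjectured equidistribution under the same hypotheses (see [MP2, §1]).

Junge [J] proved equidistribution for $\Psi\in C^2$ under an inequality involving the limiting length distribution. His theorem covers max-2. The strongest previous result is [MP2]: equidistribution holds if $\Psi\in C^1[0,1]$ and (D) holds. That paper describes $C^1$ as a natural technical barrier.

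Kakutani's process was treated earlier by Lootgieter [L] and van Zwet [vZ], and its fluctuations by Pyke and van Zwet [PvZ]. Rates of convergence for Ψ-processes are posed as open problems in [J] and [MP1]. To my knowledge, none was known for max-$k$ or min-$k$ with $k\ge2$.

### New results

**Theorem 1.** *Let Ψ be any probability measure on $(0,1]$. If*
$$\Psi(u)<1\quad\text{for all }u<1,\tag{H}$$
*then $D_n\to0$ almost surely. Moreover, there is a probability density $f$ of mean one, depending only on Ψ, such that almost surely*
$$\frac1n\sum_{I\in\mathcal P_n,\ I\subset J}\varphi(n|I|)\longrightarrow|J|\int_0^\infty\varphi f$$
*for all intervals $J$ and all bounded continuous φ. If (H) fails, then $\inf_nD_n>0$ almost surely.*

Thus Ψ may be singular or have atoms, and (D) is unnecessary. The convergence of lengths, which is the case $J=(0,1]$, is also new in this generality.

**Theorem 2.** *The following hold almost surely.*

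*(a) If Ψ is convex and $C^2$ on $[0,1]$, in particular for every max-$k$ process, then $D_n=n^{-1/2+o(1)}$.*

*(b) For the min-$k$ process with $k\ge2$,*
$$D_n=n^{-\gamma_k+o(1)},\qquad \gamma_k=\Big(\sqrt{2+\tfrac1{k-1}}-\sqrt2\Big)^2 .$$

For min-2 the exponent is $5-2\sqrt6\approx0.101$. This accounts for the very slow convergence seen in the simulations of [MP1]. Lemma 8 also gives a polynomial rate for the length distribution in both cases.

### Methods and credit

The contracting norm in Lemma 3 comes from [MP1]. Following the intervals inside a fixed $J$ through a linear equation is Junge's idea, and [MP2] analyses that equation through an ergodic Markov process. Counting the splits above a threshold goes back to [L, vZ].

The main new step for Theorem 1 is a renewal argument at a fixed quantile (Section 3). It produces a linear equation without using a density for Ψ. For Theorem 2, the main new step is a positivity-preserving equation for the gain from a single split (Section 6).

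Besides textbook facts, we use two results.

* **Blackwell's theorem** [Fe, XI.1]. For a random walk with nonnegative, non-arithmetic steps of mean $\mu\in(0,\infty)$, the expected number of visits to $[y,y+x)$ tends to $x/\mu$ as $y\to\infty$.
* **Freedman's inequality** [Fr]. A martingale $Q$ started at $0$, with increments bounded by $b$ and total conditional variance at most $v$, satisfies $\mathbb P(\max|Q|\ge z)\le2\exp(-z^2/(2v+2bz))$.

## 2. The lengths

Put
$$\ell_n(u)=|I_n(u)|,\qquad q_n=n\ell_n,\qquad L_n=\ell_n(U_n),\qquad M_n=\ell_n(1).$$

Suppose $\Psi(u_0)=1$ for some $u_0<1$. Once $M_n<1-u_0$, the last slot is never selected, so $M_n$ stays constant. Since $D_n\ge M_n$, this proves the last assertion of Theorem 1. **From now on we assume (H).**

Let $A_n(x)$ be the total length of the intervals of $\mathcal P_n$ of length at most $x$, and let $G_n=1-A_n$. Then $\ell_n(u)\le x$ if and only if $u\le A_n(x)$. Define
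$$\|g\|=\int_0^\infty\frac{|g(x)|}{x^2}\,dx,\qquad \mathcal Kg(x)=x^2\int_x^\infty\frac{g(z)-g(x)}{z^2}\,dz .$$
We have $\|A_n\|=n$ and $0\le A_{n+1}(x)-A_n(x)\le2x$. Splitting an interval of length $\ell>x$ increases $A_n(x)$ by $x^2/\ell$ on average. Hence
$$\mathbb E[A_{n+1}(x)-A_n(x)\mid\mathcal F_n]=x^2\,\mathbb E[L_n^{-1};L_n>x\mid\mathcal F_n]=\mathcal K(\Psi\circ A_n)(x).\tag{1}$$

**Lemma 3.** *Let $d(t,x)$ be Lipschitz in $t$ and satisfy $\partial_td=\mathcal Ke+g$ a.e. Suppose that $e$ is bounded, $de\ge0$, and $e(t,x)\to0$ as $x\to\infty$. Then for $s<t$,*
$$\|d(t)\|\le\|d(s)\|+\int_s^t\|g(r)\|\,dr .$$
*Also, a bounded $e$ that vanishes at infinity and satisfies $\mathcal Ke=0$ is zero a.e.*

*Proof.* We have $x^{-2}\mathcal Ke=\frac{d}{dx}\big(x\int_x^\infty e\,z^{-2}dz\big)$, which gives the last claim.

Let $\sigma=\operatorname{sgn}d$ where $d\ne0$, and $\sigma=\operatorname{sgn}e$ elsewhere. Then $\sigma e=|e|$. Since $\partial_td=0$ a.e. on $\{d=0\}$,
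$$\partial_t|d|=\sigma\,\partial_td\le\mathcal K|e|+|g|.$$
Moreover $\int_\epsilon^Kx^{-2}\mathcal K|e|\,dx\le K\int_K^\infty|e|z^{-2}dz$, which tends to zero boundedly as $K\to\infty$. Integrate in time, and let $\epsilon\to0$ and $K\to\infty$. ∎

**Lemma 4.** *For $n_0\le m<n$ and $x>0$,*
$$\#\{m\le j<n:\ U_j>A_n(x),\ V_j\in[\tfrac14,\tfrac34]\}\le4G_m(x)/x .$$

*Proof.* Sum $\min(|I|,x/4)$ over the current descendants of the intervals of $\mathcal P_m$ longer than $x$. This sum is nondecreasing in time and at most $G_m(x)$. Each counted step has $L_j>x$, and so increases the sum by $x/4$. ∎

By Lemma 4 and the Glivenko–Cantelli theorem, almost surely
$$1-\Psi(A_n(x))\le\frac8{nx}+o(1)\quad\text{uniformly in }x.\tag{2}$$
By (H), $\limsup_nG_n(K/n)\to0$ as $K\to\infty$. Since $M_n\le\max(K/n,G_n(K/n))$, we get $M_n\to0$. In particular, all initial intervals are eventually split. After that time there are almost surely no ties.

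**Proposition 5.** *There are $x^*\in(0,\infty]$ and a continuous distribution function $F$, depending only on Ψ, with the following properties.*

1. *$F$ increases strictly from $0$ to $1$ on $[0,x^*]$. Let $q$ be its inverse there.*
2. *Let $z\,\nu(dz)$ be the law of $q(U)$ for $U\sim\Psi$, and let $f(x)=\nu[x,\infty)$. Then $F(x)=\int_0^xyf(y)\,dy$.*
3. *Almost surely, $q_n(u)\to q(u)$ for all $u\in(0,1)$. If Ψ has an atom at $1$, then also $q_n(1)\to q(1)=x^*<\infty$.*

*Proof.* Let $w^N(t,x)=A_{\lfloor Nt\rfloor}(x/N)$ and $p^N=\Psi(w^N)$. By (1), Azuma's inequality, Borel–Cantelli and Fubini, almost surely
$$w^N(t,x)-w^N(s,x)-\int_s^t\mathcal Kp^N(r,x)\,dr\to0$$
for a.e. $x$ and all rational $0<s<t$. Fix such an outcome that also satisfies (2).

The functions $w^N$ are monotone in $x$, and $|w^N(t,x)-w^N(s,x)|\le2x(|t-s|+1/N)$. So every subsequence has a further subsequence along which $w^N\to w$ pointwise and $p^N\to p$ weak-\* in $L^\infty$. The limit $w$ is Lipschitz in $t$, and
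$$\partial_tw=\mathcal Kp,\qquad\Psi(w-)\le p\le\Psi(w),\qquad1-p\le\frac8{tx},\qquad\|w(t)\|\le t.\tag{3}$$
The first three relations hold a.e., and the last follows from Fatou's lemma.

Lemma 3 applies to the difference of two solutions of (3). It gives $\|w(t)-\tilde w(t)\|\le2s$ for every $s<t$. So $w=\tilde w$, and then $p=\tilde p$.

System (3) is invariant under $(t,x)\mapsto(ct,x/c)$. Uniqueness therefore gives $w=F(tx)$ and $p=P(tx)$ for deterministic nondecreasing functions $F$ and $P$, which we take right-continuous. The Lipschitz bound in $t$ makes $F$ locally Lipschitz. By (3) and (H), both $F$ and $P$ increase from $0$ at $0+$ to $1$ at infinity.

Put $\nu(dz)=dP(z)/z$, $f(x)=\nu[x,\infty)$ and $x^*=\sup\operatorname{supp}\nu$. The first equation in (3) becomes $F'=xf$ a.e., which proves item 1. Since $F$ is injective on $(0,x^*)$ and Ψ has only countably many jumps, (3) gives $P=\Psi\circ F$. This proves item 2.

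We have shown $A_n(x/n)\to F(x)$, so $q_n\to q$ on $(0,1)$ and $\liminf q_n(1)\ge x^*$. Suppose $\Psi(1-)<1$. Then $x^*<\infty$, since otherwise $P(\infty)=\Psi(1-)<1$. If $NM_N>y>x^*$ along a subsequence, then $p^N\le\Psi(1-)$ on $(0,1]\times(0,y]$ along it. This contradicts $p=1$ on $\{tx>x^*\}$. ∎

Note that $\int f=\int xf=1$.

## 3. Averaging at a fixed quantile

Fix an interval $J$ of some $\mathcal P_m$, specified by $m$ and its position from the left. There are countably many such choices. For $n\ge m$ put
$$c_n(u)=\mathbf 1\{I_n(u)\subset J\},\qquad B_n(u)=\int_0^uc_n(v)\,dv .$$
When there are no ties,
$$|B_{n+1}(u)-B_n(u)|\le3\ell_n(u).\tag{4}$$
Indeed, let $E$ be the union of the intervals of $\mathcal P_{n+1}$ of length at most $\ell_n(u)$. Then $|E|\le u+3\ell_n(u)$. At both times $n$ and $n+1$, the material laid on $(0,u]$ is a subset of $E$ of measure $u$.

**Lemma 6.** *For each fixed $u\in(0,1)$, the Cesàro means of*
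$$\zeta_n(u)=n\big(B_{n+1}(u)-B_n(u)\big)-\int_{[u,1]}\frac{q(u)^2}{q(v)}\big(c_n(v)-c_n(u)\big)\Psi(dv)$$
*tend to zero almost surely.*

*Proof.* Write $x=q(u)$.

**Step 1: a random walk.** Let $(U'_j,V'_j)_{j\ge0}$ be a fresh copy of the driving variables. Put $\eta_j=0$ if $U_j'<u$. Otherwise, let $\eta_j$ be the sum of those of $V'_jq(U'_j)$ and $(1-V'_j)q(U'_j)$ that are smaller than $x$. Then
$$0\le\eta_j\le2x,\qquad\mathbb E[\eta_j\mid U'_j]=\mathbf 1\{U'_j\ge u\}\,x^2/q(U'_j).\tag{5}$$
Let $\mu=\mathbb E\eta_0$ and $Y_j=\eta_0+\dots+\eta_{j-1}$.

By (H), $x<q(U'_0)<\infty$ with positive probability. So the law of $\eta_0$ has a nonzero absolutely continuous part. In particular, it is non-arithmetic, $\mu>0$, and its atoms have total mass $\varrho<1$. The atoms of $Y_j$ have total mass $\varrho^j$.

Consider functions $g$ with values in $\{0,1\}$ that are constant on the half-open cells of some lattice $\omega+x\mathbb Z$. Uniformly over such $g$,
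$$\mathbb E\Big[\mu\sum_{j<b}g(Y_j)-\int_0^{Y_b}g\Big]=o(b)\qquad(b\to\infty).\tag{6}$$
To see this, note that $Y_b/b\to\mu$ and $\#\{j:Y_j<b\mu\}/b\to1$, both in $L^1$. At a cost of $o(b)$ we may therefore integrate up to $b\mu$ and sum over $\{j:Y_j<b\mu\}$. Blackwell's theorem, applied to each cell, now gives (6).

**Step 2: a block of $b$ steps.** Fix $b$. Fix also a realization of $(\mathcal P_n)$ that satisfies Proposition 5 and eventually has no ties. To compute conditional expectations given $\mathcal F_n$, run $b$ steps from $\mathcal P_n$ using $(U'_j,V'_j)_{j<b}$, with the same variables for every $n$.

These steps change $A_n(y/n)$ by at most $2by/n$ and do not increase the maximal length. Hence the interval split at step $j$ has length $(q(U_j')+o(1))/n$.

Call $I_n(u)$ and the $3b$ intervals preceding it in the sorted order *watched*. Their lengths are all $(x+o(1))/n$. Almost surely, no piece produced in the block has limiting rescaled length $x$. So for large $n$, each step is of one of three kinds.

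* If $U'_j<u$, the split interval is shorter than all watched intervals. Their slots do not move.
* If $U'_j>u$, the split interval is longer than all watched intervals. Each piece is either shorter than all of them or longer than all of them. Their slots move right by $(\eta_j+o(1))/n$.
* If $U'_j=u$, the watched interval currently covering $u$ is split. Both pieces are shorter than all watched intervals. The watched intervals preceding it move right by its length, which is again $(\eta_j+o(1))/n$.

The total displacement is at most $(2bx+o(1))/n$, so $u$ stays covered by a watched interval. Let $Y_j^n/n$ be the displacement after $j$ steps. Then $Y_j^n\to Y_j$, and
$$c_{n+j}(u)=c_n(u-Y^n_j/n),$$
$$n\big(B_{n+j+1}(u)-B_{n+j}(u)\big)=(Y^n_{j+1}-Y^n_j)\,c_{n+j}(U'_j)-\int_{Y^n_j}^{Y^n_{j+1}}c_n(u-y/n)\,dy .$$

On the relevant range, $y\mapsto c_n(u-y/n)$ agrees with a function $g_n$ as in (6), except within distance $o(1)$ of its lattice. Both $g_n$ and its lattice are determined by $\mathcal P_n$. The upper limit of the probability that $Y_j$ lies within $o(1)$ of this lattice is at most $\varrho^j$.

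By (5), the term $\eta_jc_{n+j}(U'_j)$ has the same expectation as $\int_{[u,1]}x^2q(v)^{-1}c_{n+j}(v)\,\Psi(dv)$. Bounded convergence, justified by (4), therefore gives
$$\limsup_{n}\Big|\,\mathbb E\Big[\sum_{j<b}\zeta_{n+j}(u)\,\Big|\,\mathcal F_n\Big]-\mathbb E\Big[\mu\sum_{j<b}g_n(Y_j)-\int_0^{Y_b}g_n\Big]\Big|\le\frac{\mu}{1-\varrho},$$
where the second expectation is over the fresh variables. By (6), the conditional means of the block sums have upper limit $o(b)$ in absolute value.

**Step 3: summing blocks.** Cut time into consecutive blocks of length $b$. By (4) and the monotonicity of $\ell_n(u)$ in $n$, the conditional second moments of the block sums are almost surely bounded. The martingale strong law gives
$$\limsup_N\Big|\frac1N\sum_{m\le n<N}\zeta_n(u)\Big|\le\frac{o(b)}b .$$
Let $b\to\infty$. ∎

## 4. Proof of Theorem 1

Let $\pi=\mathrm{Leb}+\Psi$ on $(0,1]$. By Fubini, almost surely the conclusion of Lemma 6 holds for π-a.e. $u<1$. Fix such an outcome, on which the conclusions of Section 2 also hold. We show that $B_n(u)\to|J|u$.

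**Step 1: the limit equation.** By (4) and compactness, any sequence $N\to\infty$ has a subsequence along which

* $B_{\lfloor Nt\rfloor}(u)$ converges locally uniformly on $(0,\infty)\times[0,1]$, and
* $c_{\lfloor Nt\rfloor}(u)$ converges weak-\* in $L^\infty(dt\otimes\pi)$.

Call the limits $B$ and $\theta$, and use the time variable $\tau=\log t\in\mathbb R$. Then $B(\tau,u)=\int_0^u\theta(\tau,v)\,dv$ and $B(\tau,1)=|J|$.

The $\zeta_n(u)$ are uniformly bounded for $u$ bounded away from $1$. Test them against smooth compactly supported functions of $n/N$, integrate in $u$ against bounded functions vanishing near $1$, and sum by parts. Lemma 6 gives, for π-a.e. $u<1$ and in distributions in τ,
$$\partial_\tau B(\tau,u)=\int_{[u,1]}\frac{q(u)^2}{q(v)}\big(\theta(\tau,v)-\theta(\tau,u)\big)\Psi(dv).\tag{7}$$

We claim that these relations force $B(\tau,u)=|J|u$. They are preserved by mollification in τ. So we may assume that $0\le\theta\le1$, that θ is smooth in τ with bounded derivatives, and that (7) holds for all τ when $u$ is outside one π-null set.

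**Step 2: a mean value property.** Put $\phi(\tau,x)=\theta(\tau,F(x))$ and
$$\Gamma(\tau,x)=\int_{[x,\infty)}\phi(\tau,z)\,\nu(dz),\qquad\Lambda(\tau,x)=x^{-2}\int_0^x\partial_\tau\phi(\tau,y)\,yf(y)\,dy .$$
Equation (7) says that $f\phi=\Gamma-\Lambda$ for $(\mathrm{Leb}+\nu)$-a.e. $x<x^*$. Modify φ on a null set so that this holds for every $x<x^*$. Then φ is left-continuous and locally of bounded variation in $x$.

The Stieltjes product rule gives $d(f\phi)=f(x+)\,d\phi-\phi\,d\nu$, while $d\Gamma=-\phi\,d\nu$. Hence $f(x+)\,d\phi=-d\Lambda$. So φ is locally Lipschitz in $x$ on $(0,x^*)$. Differentiating Λ yields
$$\partial_\tau\phi+x\,\partial_x\phi=2(\Gamma/f-\phi)\quad\text{a.e.}$$
Integrate along characteristics, using that φ is bounded:
$$\phi(\tau,x)=\int_0^12w\,\frac{\Gamma(\tau+\log w,\,wx)}{f(wx)}\,dw.\tag{8}$$
Both sides are continuous, so (8) holds for all τ and all $x<x^*$.

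If ν has an atom at $x^*$, then (8) holds there too. Indeed, as $x\uparrow x^*$ we have $\Gamma/f\to\phi(\tau,x^*)$ and $f\to\nu\{x^*\}>0$. Also $\Lambda\to0$, because $B(\tau,1)$ is constant. Thus φ is continuous at $x^*$.

**Step 3: coupling.** Define a Markov chain as follows. Given $X_j$, draw $W_j$ with density $2w$ on $(0,1)$. Then draw $X_{j+1}$ from ν conditioned on $[W_jX_j,\infty)$. By (8),
$$\phi(\tau,X_0)=\mathbb E\big[\phi\big(\tau+\log(W_0\cdots W_{j-1}),X_j\big)\,\big|\,X_0\big].$$
The probability measure $\frac12z^2\nu(dz)$ is stationary. Under it, $W_jX_j$ has density $yf(y)$, and so $X_{j+1}$ has law $\nu(dz)\int_0^zy\,dy$.

Start two copies $X,X'$ independently from this law. Use the same $W_j$ for both, and couple the draws from ν maximally. If both products $W_jX_j$ and $W_jX_j'$ lie in $[y_0,y_1]\subset(0,x^*)$, the copies meet with probability at least $f(y_1)/f(y_0)$. So $p_j=\mathbb P(X_j\ne X'_j)$ satisfies
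$$p_j-p_{j+1}\ge\frac{f(y_1)}{f(y_0)}\Big(p_j-2\big(1-F(y_1)+F(y_0)\big)\Big).$$
Since $y_0$ and $y_1$ are arbitrary, $p_j\to0$.

Now $\mathbb E|\phi(\tau,X_0)-\phi(\tau,X_0')|\le p_j$ for every $j$. So for every τ the function $\phi(\tau,\cdot)$ is ν-a.e. constant. By (8), it is constant everywhere. Since $B(\tau,1)=|J|$, the constant is $|J|$. This proves the claim.

**Step 4: counting intervals.** We have shown that $B_n(u)\to|J|u$, so $c_n\to|J|$ weak-\* in $L^\infty(0,1)$. Also $\int_0^1du/q_n=1=\int_0^1du/q$. By Scheffé's lemma, $1/q_n\to1/q$ in $L^1$. Consequently
$$\frac1n\sum_{I\in\mathcal P_n,\ I\subset J}\varphi(n|I|)=\int_0^1c_n\frac{\varphi(q_n)}{q_n}\,du\longrightarrow|J|\int_0^\infty\varphi f .$$
Since $M_m\to0$, any interval can be approximated from inside and outside by unions of intervals of $\mathcal P_m$. So the limit holds for all intervals $J$. Taking $\varphi=1$ gives $D_n\to0$. ∎

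## 5. Quantitative estimates for the lengths

From now on we are in case (a) or (b) of Theorem 2. In case (a), set $k=1$. Then in both cases $1-\Psi(u)\ge(1-u)^k$.

We write $X\prec Y$ if almost surely, for every $\epsilon>0$, we have $|X|\le C_\epsilon n^\epsilon Y$. The constant $C_\epsilon$ may be random, but is independent of $n$ and of any other parameters.

Let $\psi=\Psi'$ and $R=\psi\circ F$. Proposition 5 gives $f'=-Rf$. So $f$ is positive and bounded, and $x^*=\infty$.

The conditional probability $p_n(I)$ of selecting $I\in\mathcal P_n$ is at most $\|\psi\|_\infty|I|$. Hence
$$\mathbb E[L_n^{-1}\mid\mathcal F_n]\le Cn.\tag{9}$$

In case (b) we use the constants
$$a=\frac1{k-1},\qquad\beta=2+a,\qquad\lambda=\sqrt{2\beta}-2,\qquad\gamma=\gamma_k=\frac{\lambda^2}2 .$$
They satisfy $a=2\lambda+\gamma\le1$.

**Lemma 7.** *We have $M_n\prec n^{-1/k}$. In case (b), also $G_n(x)\prec(nx)^{-a}$ uniformly in $x$.*

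*Proof.* Apply Chernoff's bound at the dyadic values of $1-\Psi(u)$, and then Borel–Cantelli. Almost surely, for all large $n$ and all $u$ with $1-\Psi(u)\ge n^{-1}\log^2n$,
$$\#\{n\le j<2n:U_j>u,\ V_j\in[\tfrac14,\tfrac34]\}\ge n(1-\Psi(u))/8 .$$
Lemma 4 then gives $nG_{2n}(x)^k\le\max(\log^2n,\,32G_n(x)/x)$. Either $G_n(x)\ge x$, or $G_n(x)=G_{2n}(x)=0$. So for large $n$,
$$G_{2n}(x)^k\le\frac{\log^2n}{nx}\,G_n(x).$$

Iterating, and using monotonicity in $n$, we get $G_n(x)\prec(nx)^{-s}$ for $s=k^{-1}+\dots+k^{-j}$ and each fixed $j$. Since $G_n(M_n/2)\ge M_n$, this also gives $M_n\prec n^{-s/(1+s)}$. Let $j\to\infty$, noting that only $1/n\le x\le1$ matters for the tail bound. ∎

**Lemma 8.** *With $\bar k=\max(k,2)$, we have $\delta_n:=\|A_n(\cdot/n)-F\|\prec n^{-1/\bar k}$.*

*Proof.* Let $N$ be a power of two. For $N\le t\le2N$, put
$$\hat A(t)=A_N+\int_N^t\mathcal K(\Psi\circ A_{\lfloor r\rfloor})\,dr,\qquad E_N(x)=\sup_{N\le t\le 2N}|A_{\lfloor t\rfloor}(x)-\hat A(t,x)| .$$
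By (1) and (9), the conditional expectation of $A_{2N}(x)-A_N(x)$ given $\mathcal F_N$ is at most $C\min(G_N(x),N^2x^2)$. Individual increments are at most $2x$. Doob's $L^2$ inequality gives
$$\mathbb E[E_N(x)\mid\mathcal F_N]\le C\sqrt{x\min(G_N(x),N^2x^2)}.\tag{10}$$
Non-integer times add at most one drift term, which obeys the same bound.

Extend Ψ to a bounded, nondecreasing, Lipschitz function on $\mathbb R$. Apply Lemma 3 with
$$d=\hat A-F(t\,\cdot),\qquad e=\Psi(\hat A)-\Psi(F(t\,\cdot)),\qquad g=\mathcal K\big(\Psi(A_{\lfloor t\rfloor})-\Psi(\hat A)\big).$$
Since $\|\mathcal K\varphi\|\le2\int|\varphi|\,dx/x$, we obtain for $N\le n\le2N$
$$n\delta_n\le N\delta_N+CS_N,\qquad S_N=\int_0^1E_N(x)\,(x^{-2}+Nx^{-1})\,dx .$$

Lemma 7 gives $\sup_xxG_N(x)\prec N^{-2/\bar k}$. Splitting the integral at $1/N$ and using (10),
$$\mathbb E[S_N\mid\mathcal F_N]\prec N^{1/2}+N^{1-1/\bar k}.$$
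By Markov's inequality and Borel–Cantelli along the powers of two, $S_N$ obeys the same bound. Sum over the dyadic blocks. ∎

**Lemma 9.** *In both cases $y^2|R'(y)|$ is bounded. In case (b), put*
$$\rho(y)=yR(y),\qquad r=\rho/\beta,\qquad s=(k-1)\,y^2f/(1-F).$$
*Then $0<s<r<1$, $\ y\rho'=(1-s)\rho$, and $r\to1$ as $y\to\infty$.*

*Proof.* In case (a), $R(y)\to\psi(1)\ge1$, so $f$ decays exponentially. Also $R'=\psi'(F)yf$. This gives the bound.

In case (b), $R=k(1-F)^{k-1}$. With a dot denoting $y\,d/dy$, the equations $F'=yf$ and $f'=-Rf$ give
$$\dot r=r(1-s),\qquad\dot s=s\big(\beta(1-r)-a(1-s)\big).$$
As $y\to0$, $(r,s)\to(0,0)$. The trajectory cannot leave $(0,1)^2$, for the following reasons.

* It cannot reach $(1,1)$, which is an equilibrium.
* After an exit through $s=1$, $r<1$, the variable $r$ would decrease, and $s$ would blow up at a finite $y$.
* After an exit through $r=1$, $s<1$, the variable $r$ would increase, and $s$ would decay at least like a power of $y$. Then $-\log(1-F(y))=a\int_0^ys(z)\,dz/z$ would stay bounded, contradicting $F(\infty)=1$.

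So $r$ increases, and $\int_1^\infty(1-s)\,dy/y<\infty$. Since $\dot s$ is bounded, $s\to1$. The second equation then forces $r\to1$.

The dot derivative of $\log(r/s)$ is $(1+a)(1-s)-\beta(1-r)$, which is negative whenever $r\le s$. Since $r/s\to1$, we must have $r>s$ throughout. Finally, $y^2|R'|=\rho s\le\beta$. ∎

## 6. The gain from one split

Fix a horizon $N$ and put $\hat p(t,x)=xR(tx)$. For $1\le t\le N$, let $h(t,\cdot)$ solve the following linear differential equation in $C[0,1]$:
$$-\partial_th=\hat p\,\Omega,\qquad\Omega(t,x)=\frac2x\int_0^xh(t,y)\,dy-h(t,x),\qquad h(N,\cdot)=1 .$$
If intervals split independently at rate $\hat p$, then $h$ is the expected number of descendants at time $N$, and Ω is the expected gain from splitting now. We use only the equation. It implies
$$(\partial_t+\mathcal T_t)\Omega=0,\qquad\Omega(N,\cdot)=1,\qquad\text{where }\ \mathcal T_t\varphi(x)=\frac2x\int_0^x\hat p\varphi\,dy-\hat p\varphi(x).$$

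This equation has a **comparison principle**. Suppose Φ is continuous, Lipschitz in $t$, and satisfies $\Phi(N,\cdot)\ge0$ and $(\partial_t+\mathcal T_t)\Phi\le0$. Then $\Phi\ge0$. Indeed, an integrating factor for the term $\hat p\Phi$ gives
$$\sup_x\Phi^-(t,x)\le C\int_t^N\sup_x\Phi^-(t',x)\,dt',$$
and Gronwall's lemma applies. In particular, $\Omega\ge0$.

**Lemma 10.** *In case (a), $\Omega\le1$. In case (b),*
$$\Omega(t,x)\le C(N/t)^{1-\gamma}(1+tx)^{1+\lambda},$$
*and for each $\gamma'\in(\gamma,1)$ there is $c>0$ such that*
$$\Omega(t,x)\ge c\,(N/t)^{1-\gamma'}\quad\text{whenever }1\le tx\le4 .$$
*The constants do not depend on $N$.*

*Proof.* In case (a), $R$ is nondecreasing. So $\mathcal T_t1\le0$, and comparison gives $\Omega\le1$.

In case (b), define
$$\mathcal L_\gamma v=yv'-(1-\gamma+\rho)v+\frac2y\int_0^y\rho v .$$
For any function $\xi(t)$, and with $y=tx$,
$$t(\partial_t+\mathcal T_t)\big[\xi(t)v(tx)\big]=\xi\,\mathcal L_\gamma v(y)+\big(t\xi'+(1-\gamma)\xi\big)v(y).\tag{11}$$
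The same identity holds with $\gamma'$ in place of γ.

**Upper bound.** Let $\kappa=\lambda/(2+\lambda)$, so that $\kappa\beta=\lambda+\gamma<1$. Take $v=y^{1-\gamma}f^{-\kappa}$. Then $yv'=(1-\gamma+\kappa\rho)v$. By Lemma 9,
$$(y\rho v)'=\rho v\,\big(2+\lambda+(1-s)-\kappa\beta(1-r)\big)\ge(2+\lambda)\rho v .$$
Integrating gives
$$\mathcal L_\gamma v=-\frac{2}{2+\lambda}\rho v+\frac2y\int_0^y\rho v\le0 .$$

Since $0\le\rho\le\beta$, we have $cy^{1-\gamma}\le v\le C(1+y)^{1+\lambda}$. Also $t\,\mathcal T_t1\le\min(ky,2\beta)\le C_1v(y)$. By (11) and comparison,
$$\Omega\le1+\frac{C_1}{1-\gamma}\big((N/t)^{1-\gamma}-1\big)\,v(tx).$$

**Lower bound.** We have $2+\beta-\gamma=\sqrt{8\beta}$. So we can choose $\beta'<\beta$ with $(2+\beta-\gamma')^2<8\beta'$. Choose $y_0\ge4$ such that $\rho\ge\beta'$ on $[y_0,\infty)$. For $y\ge y_0$, solve
$$yv'=(1-\gamma'+\beta)v-z,\qquad yz'=2\beta'v-z,\qquad(v,z)(y_0)=(1,0).$$
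In the variable $\log y$, this system has constant coefficients. Its discriminant is $(2+\beta-\gamma')^2-8\beta'<0$. So $v$ oscillates and has a first zero $y_1>y_0$.

Redefine $v=0$ beyond $y_1$, and put $v=(y/y_0)^4$ on $[0,y_0]$. On $[y_0,y_1]$ we have
$$z=\frac2y\int_{y_0}^y\beta'v\le\frac2y\int_0^y\rho v .$$
Together with $\rho\le\beta\le3$, this shows that $\mathcal L_{\gamma'}v\ge0$ on all three ranges. By (11) and comparison,
$$\Omega\ge(N/t)^{1-\gamma'}v(tx)/\max v.$$
Since $v$ is positive on $[1,4]$, the lower bound follows. ∎

Define
$$\omega_n(x)=\begin{cases}1&\text{in case (a)},\\ (N/n)^{1-\gamma}(1+nx)^{1+\lambda}&\text{in case (b)}.\end{cases}$$
Let $H(x)=2x^{-2}\int_0^xh$. Then $h=xH-\Omega$ and $H'=-2\Omega/x^2$. So Lemma 10 gives
$$\Big|h(t,y)-\frac yx\,h(t,x)\Big|\le4\sup_{z\le x}\Omega(t,z)\le C\omega_n(x)\qquad(y\le x,\ n\le t\le n+1).\tag{12}$$

## 7. Proof of Theorem 2

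In this section, $\prec$ allows factors $N^\epsilon$ and is uniform in $n\le N$. Put $\Theta=N^{1/2}$ in case (a), and $\Theta=N^{1-\gamma}$ in case (b).

In case (b), Lemma 7 gives
$$nM_n\prec n^{1/(1+a)},\qquad\mathrm{Leb}\{q_n>y\}\prec y^{-a},\qquad\Psi\{q_n>y\}=G_n(y/n)^k\prec y^{-1-a}.\tag{13}$$
We also have
$$1-\gamma-\frac{1+\lambda}{1+a}=\frac{\lambda-a\gamma}{1+a}>0.\tag{14}$$
It follows that $\omega_n(M_n)\prec\Theta$ in both cases.

### 7.1 An approximate martingale

Let $\chi:(0,1]\to[-1,1]$ be $\mathcal F_m$-measurable, and let $\chi(I)$ denote its average over $I$. For $m\le n\le N$ put
$$Z_n=\sum_{I\in\mathcal P_n}\chi(I)\,h(n,|I|).$$
We use the following choices of $(m,\chi)$, whose number is polynomial in $N$.

1. $m=n_0$, and χ is the indicator of an interval whose endpoints are fractions with denominators at most $N$.
2. $n_0\le m\le N$, and $\chi=\operatorname{sgn}(h(m,|I|)-N|I|)$ on each $I\in\mathcal P_m$.

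**Proposition 11.** *Uniformly over these choices, $Z_N-Z_m\prec\Theta$.*

*Proof.* Write $I_n^*=I_n(U_n)$ and
$$\Delta_n=h(n+1,V_nL_n)+h(n+1,(1-V_n)L_n)-h(n+1,L_n).$$
Given $\mathcal F_n$ and $U_n$, the mean of $\Delta_n$ is $\Omega(n+1,L_n)$. Therefore
$$Z_{n+1}-Z_n=d_n+\sum_{I\in\mathcal P_n}\chi(I)\,b_n(I)+e_n,\tag{15}$$
where
$$\begin{aligned}
d_n&=\chi(I_n^*)\Delta_n-\mathbb E[\chi(I_n^*)\Delta_n\mid\mathcal F_n],\\
b_n(I)&=p_n(I)\,\Omega(n+1,|I|)-\int_n^{n+1}\hat p(t,|I|)\,\Omega(t,|I|)\,dt,\\
e_n&=\sum_{I'}\big(\chi(I')-\chi(I_n^*)\big)\,h(n+1,|I'|).
\end{aligned}$$
The last sum is over the two pieces of $I_n^*$. Since $\sum_{I'}(\chi(I')-\chi(I_n^*))|I'|=0$, inequality (12) gives $|\Delta_n|+|e_n|\le C\omega_n(L_n)$.

**The boundary term.** We have $e_n=0$ unless χ is of the first type and $I_n^*$ contains one of its two endpoints.

By (9), step $n$ creates an interval shorter than $n^{-3}$ with probability $O(n^{-2})$. So for large $N$, all intervals of $\mathcal P_N$ have length at least $N^{-3}$.

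Each split of the interval containing a given point has $V_n\in[\frac14,\frac34]$ with conditional probability $\frac12$. Such a split multiplies the length of that interval by at most $\frac34$. By Chernoff's bound and Borel–Cantelli, for large $N$ each of our endpoints is involved in at most $\lceil\log^2N\rceil$ splits before time $N$. Hence
$$\sum_n|e_n|\prec\max_n\omega_n(M_n).\tag{16}$$

**The martingale term.** Its increments are bounded by $C\omega_n(M_n)\prec\Theta$. In case (a), the total conditional variance is $O(N)$. In case (b), (13) and (14) give
$$\mathbb E[d_n^2\mid\mathcal F_n]\prec(N/n)^{2-2\gamma}\,(nM_n)^{2(1+\lambda)-(1+a)}\prec\Theta^2/n .$$
So in both cases the total conditional variance is $\prec\Theta^2$.

These bounds are predictable. Stop each martingale before its increment bound exceeds $N^\epsilon\Theta$, or its total variance exceeds $N^{2\epsilon}\Theta^2$. Almost surely, for large $N$ none is stopped. By Freedman's inequality, a stopped martingale reaches $N^{2\epsilon}\Theta$ in absolute value with probability at most $2e^{-cN^\epsilon}$. A union bound and Borel–Cantelli give $\sum_nd_n\prec\Theta$.

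**The drift term.** We show that
$$\sum_{n<N}\sum_{I\in\mathcal P_n}|b_n(I)|\prec\Theta.\tag{17}$$
For $t\in[n,n+1]$ and $x\le M_n$, Lemmas 7, 9 and 10 give
$$\hat p\prec n^{-1},\qquad|\partial_t\hat p|\le Cn^{-2},\qquad\partial_t\Omega\prec\omega_n(M_n)/n .$$
Also, $p_n(I)-\hat p(n,|I|)$ is the integral of $R(q(u))-R(q_n(u))$ over the slot of $I$. Hence
$$\sum_I|b_n(I)|\prec\frac{\omega_n(M_n)}n+\int_0^1\omega_n(\ell_n)\,|R(q)-R(q_n)|\,du.\tag{18}$$
The first term sums to $\prec\Theta$.

The set of $u$ for which $y$ lies between $q(u)$ and $q_n(u)$ has measure $|A_n(y/n)-F(y)|$. So by Lemma 9,
$$\int_0^1|R(q)-R(q_n)|\,du\le\int_0^\infty|R'(y)|\,|A_n(y/n)-F(y)|\,dy\le C\delta_n .$$
In case (a), Lemma 8 now gives (17).

In case (b), split the integral in (18) according to whether $q_n\le X$, where $X=n^{a/(1+a)^2}$. On $\{q_n>X\}$, use $R(q(u))=\psi(u)$, $R(q_n)\le\beta/q_n$ and (13). This gives
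$$\int_0^1(1+q_n)^{1+\lambda}|R(q)-R(q_n)|\,du\prec X^{1+\lambda}n^{-1/k}+X^{\lambda-a}=2n^{-a(a-\lambda)/(1+a)^2}.$$
Since $\lambda<a/2$ and $a\le1$,
$$\frac{a(a-\lambda)}{(1+a)^2}>\frac{a^2}8>\gamma .$$
So the integral in (18) is $\prec N^{1-\gamma}/n$, which proves (17). ∎

### 7.2 The upper bounds

Write $Z_n(J)$ when $\chi=\mathbf 1_J$. Then $Z_N(J)=N_N(J)+O(1)$ and $Z_N((0,1])=N$. Applying (12) to the finitely many initial intervals gives
$$Z_{n_0}(J)=|J|\,Z_{n_0}((0,1])+O(\omega_{n_0}(1)).\tag{19}$$
Proposition 11, used for both $J$ and $(0,1]$, now gives $N_N(J)-N|J|\prec\Theta$. This holds for all intervals with endpoints in $N^{-1}\mathbb Z$, and hence by monotonicity for all intervals. Thus $D_N\prec\Theta/N$.

### 7.3 The lower bound in case (b)

Fix $\epsilon\in(0,\frac12)$, and choose $\gamma'\in(\gamma,1)$ with $\gamma'(1-\epsilon)<\gamma$. Let $m=\lfloor N^\epsilon\rfloor$.

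By Theorem 1 and the positivity of $f$, there is $\eta\in(0,1)$ such that, for large $m$, at least $2\eta m$ intervals of $\mathcal P_m$ satisfy $1\le m|I|\le2$. At least $\eta m$ of them are still unsplit at time $m'=m+\lfloor\eta m\rfloor$. For each of these, Lemma 10 gives
$$h(m,|I|)-h(m',|I|)=\int_m^{m'}\hat p\,\Omega\,dt\ge c(N/m)^{1-\gamma'}.$$
Hence, for $n=m$ or $n=m'$,
$$\Sigma_n:=\sum_{I\in\mathcal P_n}\big|h(n,|I|)-N|I|\big|\ge cN^{1-\gamma'(1-\epsilon)} .$$

Take χ of the second type, started at this time $n$. Then
$$\Sigma_n=Z_n-Z_N+\sum_{I\in\mathcal P_n}\chi(I)\big(N_N(I)-N|I|\big)\le N^{1-\gamma+o(1)}+2mND_N .$$
The first term is negligible compared with the lower bound on $\Sigma_n$. So $D_N\ge cN^{-\gamma-\epsilon}$ for all large $N$.

### 7.4 The lower bound in case (a)

Fix $\epsilon\in(0,\frac12)$. Divide $(0,1]$ into $K=\lfloor N^\epsilon\rfloor$ equal blocks, with indicators $\chi_1,\dots,\chi_K$. Let $d_n\in\mathbb R^K$ be the vector of the corresponding martingale increments, and let $Q_n=\sum_{n_0\le i<n}d_i$.

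We have $\sum_j\chi_j(I)=1$ for every $I$. So (15), (16), (17), (19) and Proposition 11 give
$$|Q_N|_1\le KND_N+N^{1/2+o(1)}.\tag{20}$$

Next, $|d_n|_1\le C$. Each coordinate of $d_n$ has conditional variance at most $C\sum_I|I|\chi_j(I)=C/K$. Freedman's inequality gives $\max_n|Q_n|_\infty\prec\sqrt{N/K}$. Applying it again, with stopping as before, gives
$$\sum_{n<N}\langle Q_n,d_n\rangle\prec N/\sqrt K .$$

Now let $N-N^{1-\epsilon/4}\le n<N$. For $x\le M_n$, Lemmas 7 and 10 give
$$|h(n+1,x)-1|\le C(N-n)M_n=o(1).$$
Hence $\Delta_n=1+o(1)$. The interval $I_n^*$ meets at most two blocks, so $\chi_j(I_n^*)\ge\frac12$ for some $j$. The conditional mean subtracted in that coordinate is $O(1/K)$. Thus $|d_n|_2\ge\frac13$ for all these $n$, once $N$ is large.

Therefore
$$|Q_N|_2^2=\sum_{n<N}|d_n|_2^2+2\sum_{n<N}\langle Q_n,d_n\rangle\ge cN^{1-\epsilon/4},$$
and so
$$|Q_N|_1\ge|Q_N|_2^2/|Q_N|_\infty\ge N^{1/2+\epsilon/4-o(1)} .$$
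By (20), $D_N\ge N^{-1/2-\epsilon}$ for all large $N$.

Letting $\epsilon\to0$ along a sequence in Sections 7.3 and 7.4 completes the proof of Theorem 2. ∎
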